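\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Front speed-up and quenching via first integrals]
{Front Speed-up and Quenching \\ via First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof of Zlato\v s's characterization of the symmetric periodic incompressible flows in two dimensions that speed up combustion fronts without bound and, after scaling, quench ignition reactions. It rests on an elementary alternative: either the first integrals of the flow include cutoff functions of arbitrarily small Dirichlet energy, or they all obey a Poincar\'e inequality on the infinite cylinder. In the first case one stationary barrier rules out both speed-up and quenching. In the second, both follow by compactness. The argument treats all combustion reactions at once and does not use the previously known KPP case.
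\end{abstract}

\maketitle

\section{Introduction and Examples}\label{S1}

This paper concerns the large $A$ behavior of the reaction-advection-diffusion equation
\begin{equation}\label{1.1}
T_t+Au(x)\cdot\nabla T=\Delta T+f(T),\qquad T(0,x)=T_0(x)\in[0,1],
\end{equation}
on the cylinder $D=\R\times\T$, where $\T=\R/\Z$. It models the temperature $T$ of a burning gas stirred by a flow with profile $u$ and amplitude $A$.

Throughout, $u\in C^{1,\eps}(D)$ is divergence free, $p$-periodic in $x_1$, and \emph{symmetric}, meaning that $u_1$ is odd and $u_2$ is even in $x_1$. In particular, $u_1=0$ when $x_1\in p\Z$. The reaction $f\in C^{1,\eps}([0,1])$ is of \emph{combustion type}: for some $\theta_0\in[0,1)$ it vanishes on $[0,\theta_0]\cup\{1\}$ and is positive on $(\theta_0,1)$, and it is non-increasing near $1$. One speaks of an \emph{ignition} reaction if $\theta_0>0$, and of a \emph{KPP} reaction if $0<f(s)\le f'(0)s$ on $(0,1)$. We write $M=\sup_{0<s\le1}f(s)/s$.

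A \emph{pulsating front} with speed $c$ is a solution $T(t,x)=U(x_1-ct,x)\in[0,1]$, defined for all $t\in\R$, such that $U(s,\cdot)$ is $p$-periodic in $x_1$ and tends uniformly to $1$ as $s\to-\infty$ and to $0$ as $s\to\infty$. Let $c_*(A)$ be the smallest speed of a pulsating front (for ignition reactions, the only one). We need two standard facts about $c_*(A)$, each for a fixed $A$. Both are also used in \cite{Z07}.
\begin{itemize}
\item[(F1)] We have $c_*(A)>0$, and there is a pulsating front with this speed and $T_t\ge0$ \cite{BH}.
\item[(F2)] If $T_0=\chi_{\{x_1<0\}}$ and $0<c<c_*(A)$, then $T(t,ct,0)\to1$ as $t\to\infty$ \cite{Wei,Xin}.
\end{itemize}

The datum $T_0$ is \emph{quenched} by $Au$ if $\|T(t,\cdot)\|_\infty\to0$ as $t\to\infty$. We call $u$ \emph{quenching} for $f$ if each compactly supported $T_0$ is quenched by $Au$ for all sufficiently large $A$. For $l>0$, let $u^{(l)}(x)=u(x/l)$, a flow on $\R\times l\T$. Our aim is a new proof of the following result.

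\begin{theorem}[Zlato\v s \cite{Z07}]\label{T.1.1}
With $u$ and $f$ as above, consider the equation
\begin{equation}\label{1.2}
u\cdot\nabla\psi=u_1,\qquad \psi\in H^1(p\T\times\T).
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{1.2} is solvable, then $\limsup_{A\to\infty}c_*(A)<\infty$, and there is no $l>0$ for which $u^{(l)}$ is quenching for $f$.
\item[(ii)] If \eqref{1.2} is not solvable, then $\lim_{A\to\infty}c_*(A)=\infty$. If in addition $f$ is an ignition reaction, then for some $l_0\in(0,\infty)$ the flow $u^{(l)}$ is quenching for $f$ for all $l<l_0$ and for no $l>l_0$.
\end{itemize}
\end{theorem}

\noindent\emph{Remarks.} 1. In (ii) we obtain the explicit bound $l_0\ge M^{-1/2}$.
\smallskip

2. Symmetry of $u$ enters only through Lemma \ref{L.2.4} and the vanishing of $u_1$ at $x_1\in p\Z$.
\smallskip

Since $f$ does not appear in \eqref{1.2}, one also recovers the following consequence.

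\begin{corollary}[\cite{Z07}]\label{C.1.2}
If $c_*(A)\to\infty$ as $A\to\infty$ for one combustion-type reaction, then the same holds for all of them.
\end{corollary}

For particular cellular flows, speed-up was proved in \cite{KR,NR} and quenching in \cite{FKR}. Ryzhik and Zlato\v s \cite{RZ} obtained the claims about $c_*(A)$ in Theorem \ref{T.1.1} for KPP reactions, by comparing a family of principal eigenvalues with the effective diffusivity. The proof in \cite{Z07} transfers their result to other reactions and to quenching. It uses a dichotomy for the associated diffusion process, large deviation bounds for random walks, and a study of the level sets of fronts, and it takes $l_0<\infty$ from \cite{ZMix}. Later, Zlato\v s \cite{Z11} showed that the front speed of any periodic mean-zero planar flow is comparable to the square root of its effective diffusivity, and found quenching rates for non-degenerate symmetric cellular flows. That proof is also probabilistic and also relies on \cite{RZ}. We do not recover these quantitative results.

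We work instead directly with the \emph{first integrals} of $u$, that is, the functions $w\in H^1_{\rm loc}(D)$ with $u\cdot\nabla w=0$ a.e. Call a first integral a \emph{step} if it equals $0$ for all large negative $x_1$ and $1$ for all large positive $x_1$. It turns out that \eqref{1.2} is solvable exactly when a step exists. Steps can then be made to have arbitrarily small energy, and this yields a barrier (Lemma \ref{L.3.1}) that proves both halves of (i). If there is no step, each first integral takes one common value on almost all circles $\{x_1\}\times\T$. This gives a Poincar\'e inequality (Lemma \ref{L.2.1}(ii)), from which speed-up and quenching follow. No stochastic process, effective diffusivity, or KPP theory is needed. Beyond (F1) and (F2), we use only textbook facts about Sobolev spaces and elliptic and parabolic equations, and Sard's theorem.

Lemmas \ref{L.2.1} and \ref{L.3.1}, and the way they are used, appear to be new. Several auxiliary arguments are known. We prove these as well, and name their sources where they occur.

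The following examples illustrate the two cases.

\begin{example}[Cellular and checkerboard flows]
Let $u=\nabla^\perp H=(-H_{x_2},H_{x_1})$ with $H=\sin2\pi x_1\sin2\pi x_2$. As shown in \cite{RZ}, a first integral is constant on the network of separatrices. So there is no step and (ii) applies. By \cite{RZ}, case (ii) also holds for regularized versions of this flow that vanish in every other cell.
\end{example}

\begin{example}[Flows with gaps or with a net vertical flux]
If $u_1=0$ on a strip $(\alpha,\beta)\times\T$, then a Lipschitz function of $x_1$ that equals $0$ for $x_1\le\alpha$ and $1$ for $x_1\ge\beta$ is a step, so (i) applies. Case (i) also holds whenever $u_2$ has a non-zero mean $\kappa$. Indeed, then $u=\nabla^\perp H$ with $H-\kappa x_1$ periodic, and $x_1-H/\kappa$ solves \eqref{1.2}.
\end{example}

Section \ref{S2} contains the alternative for first integrals and three auxiliary lemmas. Parts (i) and (ii) of Theorem \ref{T.1.1} are treated in Sections \ref{S3} and \ref{S4}, respectively.

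\section{Some Preliminaries}\label{S2}

Let $L_A=\Delta-Au\cdot\nabla$, $D_R=(-R,R)\times\T$, $Q=(0,p)\times\T$, and $e_1=(1,0)$. Norms $\|\cdot\|_r$ are $L^r$ norms over the domain of the function. We start with the key lemma.

\begin{lemma}\label{L.2.1}
\begin{itemize}
\item[(i)] If \eqref{1.2} is solvable, then for each $\eta>0$ there is a first integral $w$ with $w=0$ on $D_p$, $w=1$ outside a bounded set, and $\|\nabla w\|_2\le\eta$.
\item[(ii)] If \eqref{1.2} is not solvable, then for each first integral $w$ with $\nabla w\in L^2(D)$ there is $m\in\R$ such that
\begin{equation}\label{2.1}
\pi\|w-m\|_2\le\|\nabla w\|_2 .
\end{equation}
In particular, $m=0$ if $w\in L^2(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in H^1_{\rm loc}(D)$ and a.e.\ $\alpha\in\R$, the trace $w(\alpha,\cdot)$ lies in $H^1(\T)\subset C(\T)$ and has derivative $w_{x_2}(\alpha,\cdot)$. Call such $\alpha$ \emph{good}. Suppose that $w$ is a first integral and that
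\begin{equation}\label{2.2}
w(\alpha,\cdot)\le a<b\le w(\beta,\cdot)\qquad\text{for some }\alpha<\beta .
\end{equation}
Let $\sigma$ equal $0$ for $x_1\le\alpha$, equal $\min\{1,(w-a)_+/(b-a)\}$ for $\alpha<x_1<\beta$, and equal $1$ for $x_1\ge\beta$. The traces match, so $\sigma\in H^1_{\rm loc}(D)$. By the chain rule, $\sigma$ is a step and
\begin{equation}\label{2.3}
\|\nabla\sigma\|_2^2\le(b-a)^{-2}\int_{(\alpha,\beta)\times\T}|\nabla w|^2\,dx .
\end{equation}

(i) Let $\psi$ solve \eqref{1.2} and apply this construction to the first integral $x_1-\psi$. Fix a good $\alpha$ and let $B=\max|\psi(\alpha,\cdot)|$. For large $k\in\N$, \eqref{2.2} holds with $\beta=\alpha+kp$, $a=\alpha+B$, and $b=\beta-B$. The right side of \eqref{2.3} is then $k(kp-2B)^{-2}\|e_1-\nabla\psi\|^2_{L^2(Q)}$, which tends to $0$ as $k\to\infty$. Hence there is a step with $\|\nabla\sigma\|_2\le\eta/2$. For large $K\in p\N$, the function $1-\sigma(x+Ke_1)+\sigma(x-Ke_1)$ has the required properties.

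(ii) If $\sigma$ were a step, the locally finite sum
\[
V(x)=\sum_{k\ge0}\big[\sigma(x+kpe_1)-1\big]+\sum_{k<0}\sigma(x+kpe_1)
\]
would be a first integral with $V(x+pe_1)=V(x)+1$, and $x_1-pV$ would solve \eqref{1.2}. So there is no step, and \eqref{2.2} fails for both $w$ and $-w$. That is,
\[
\min w(\beta,\cdot)\le\max w(\alpha,\cdot)\qquad\text{for all good }\alpha,\beta .
\]
Let $m$ be the supremum of the left side over good $\beta$. Then $w(\alpha,\cdot)-m$ has a zero on $\T$ for every good $\alpha$. Cutting $\T$ at this zero, and using that the first Dirichlet eigenvalue of a unit interval is $\pi^2$, we get
\[
\pi^2\int_\T|w(\alpha,x_2)-m|^2\,dx_2\le\int_\T|w_{x_2}(\alpha,x_2)|^2\,dx_2 .
\]
Integration in $\alpha$ gives \eqref{2.1}.
\end{proof}

First integrals arise as large drift limits in the following familiar way (see \cite{BHN,RZ}).

\begin{lemma}\label{L.2.2}
Let $\Omega\subseteq D$ be open and $A_n\to\infty$. If $v_n\rightharpoonup v$ in $H^1_{\rm loc}(\Omega)$ and $L_{A_n}v_n$ is bounded in $L^2_{\rm loc}(\Omega)$, then $u\cdot\nabla v=0$ a.e.\ in $\Omega$.
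\end{lemma}

\begin{proof}
We have $u\cdot\nabla v_n=A_n^{-1}(\Delta v_n-L_{A_n}v_n)\to0$ in the sense of distributions.
\end{proof}

The remaining two lemmas concern the linear equation
\begin{equation}\label{2.4}
\phi_t=L_A\phi\quad\text{on }(0,\infty)\times D,\qquad\phi(0,\cdot)=\phi_0 ,
\end{equation}
and are needed only for quenching. The first is Nash's estimate \cite{Nash} on a cylinder (cf.\ \cite[Lemma 3.1]{FKR}), which we derive by Fourier splitting \cite{Sch}.

\begin{lemma}\label{L.2.3}
There is a universal constant $C_0$ such that $\|\phi(t,\cdot)\|_\infty\le C_0t^{-1/4}\|\phi_0\|_2$ for all $t\ge1$ and all $A\in\R$.
\end{lemma}

\begin{proof}
Take first $\phi_0\in L^1\cap L^2$. Incompressibility gives $\|\phi\|_1\le\|\phi_0\|_1$ and $\frac d{dt}\|\phi\|_2^2=-2\|\nabla\phi\|_2^2$. The frequencies in $\R\times2\pi\Z$ of size at most $t^{-1/2}$ have measure at most $C(t^{-1/2}+t^{-1})$, so Plancherel's theorem yields
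\[
\|\phi\|_2^2\le C(t^{-1/2}+t^{-1})\|\phi_0\|_1^2+t\|\nabla\phi\|_2^2 .
\]
Thus $\frac d{dt}\big(t^2\|\phi\|_2^2\big)\le2C(t^{1/2}+1)\|\phi_0\|_1^2$, and so $\|\phi(t,\cdot)\|_2\le C_0t^{-1/4}\|\phi_0\|_1$ for $t\ge1$. Since the adjoint of $L_A$ is $L_{-A}$, the claim follows by duality.
\end{proof}

The second is a PDE version of the reflection argument in \cite[Lemma 2.1]{Z07}.

\begin{lemma}\label{L.2.4}
Let $R\in p\N$, and let $\phi_0$ be continuous and even in $x_1$, with $0\le\phi_0\le\chi_{D_R}$. Then $\phi(t,x)\le1/N$ whenever $N\in\N$, $|x_1|\ge NR$, and $t\ge0$.
\end{lemma}

\begin{proof}
The functions $\phi_j(t,x)=\phi(t,x-2jRe_1)$, $j=1,\dots,N$, solve the equation in \eqref{2.4}. Their sum is at most $1$ initially, hence at all times. By symmetry of $u$, the function $\phi$ is even in $x_1$, so $\phi=\phi_j$ on $\{x_1=jR\}$. Also $\phi_0=0$ on $\{x_1\ge jR\}$, so the maximum principle gives $\phi\le\phi_j$ on this set. Summing over $j$ yields $N\phi\le1$ for $x_1\ge NR$, and evenness covers $x_1\le-NR$.
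\end{proof}

\section{Proof of Theorem \ref{T.1.1}: Part I}\label{S3}

In this section we assume that \eqref{1.2} is solvable. Both claims in (i) will follow from one barrier. Let $q(x)=(1-|x_1|/p)_+$.

\begin{lemma}\label{L.3.1}
For each $\delta>0$ there is $R\in p\N$ such that for every $A$, the solution $z\in C^2(\overline{D_R})$ of
\[
L_Az=qz\quad\text{in }D_R,\qquad z=1\quad\text{on }\partial D_R
\]
satisfies $0\le z\le1$, as well as $z\le\delta$ on $\overline{D_p}$.
\end{lemma}

\begin{proof}
The bounds $0\le z\le1$ follow from the maximum principle. Take $w$ from Lemma \ref{L.2.1}(i), with $\eta$ to be chosen, and take $R\in p\N$ with $R\ge2p$ and $w=1$ outside $D_R$. Multiply the equation by $z-w\in H_0^1(D_R)$ and integrate. The drift drops out, since
\[
\int_{D_R}(z-w)\,u\cdot\nabla z\,dx=\int_{D_R}(z-w)\,u\cdot\nabla(z-w)\,dx=0 .
\]
As $qw=0$, we are left with
\[
\int_{D_R}\big(|\nabla z|^2+qz^2\big)\,dx=\int_{D_R}\nabla z\cdot\nabla w\,dx\le\eta\|\nabla z\|_2 ,
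\]
so the left side is at most $\eta^2$. The Poincar\'e inequality on $D_{2p}$ now gives $\|z\|_{H^1(D_{2p})}\le C\eta$, where $C$ denotes constants depending only on $p$. Hence there are $\alpha\in(-2p,-p)$ and $\beta\in(p,2p)$ such that $z(\alpha,\cdot)$ and $z(\beta,\cdot)$ have $H^1(\T)$ norms, and therefore suprema, at most $C\eta$. Since $L_Az\ge0$, the maximum principle gives $z\le C\eta$ on $[\alpha,\beta]\times\T$. It remains to take $\eta=\delta/C$.
\end{proof}

\noindent\emph{Remark.} A test function of this kind bounds the effective diffusivity in \cite{RZ}. The use of the maximum principle to turn energy bounds into pointwise ones in two dimensions also occurs in \cite{NR,RZ}.

\begin{lemma}\label{L.3.2}
The speeds $c_*(A)$ are bounded uniformly in $A$.
\end{lemma}

\begin{proof}
Take $R$ and $z$ from Lemma \ref{L.3.1} with $\delta=\frac12$. Let $T$ solve \eqref{1.1} with $T_0=\chi_{\{x_1<0\}}$, and put $V=e^{-(M+1)t}T$. Then $V_t\le L_AV-V$, while $L_Az-z\le0$. We claim that for $k=0,1,2,\dots$,
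\begin{equation}\label{3.1}
V(t,x)\le2^{-k}\qquad\text{when }x_1\ge kR\text{ and }t\ge0 .
\end{equation}
This is clear for $k=0$. Assume it for some $k$, and let $y\in p\Z$ with $y\ge(k+1)R$. On the strip $\{|x_1-y|<R\}$, the function $V$ vanishes initially and is at most $2^{-k}$ on the boundary. Comparison gives $V\le2^{-k}z(x-ye_1)$ there, so $V\le2^{-k-1}$ when $|x_1-y|\le p$. Varying $y$, we obtain \eqref{3.1} for $k+1$.

Thus $T(t,ct,0)\le e^{(M+1)t}\,2^{1-ct/R}$ for $c>0$. This tends to $0$ if $c>(M+1)R/\ln2$, so (F2) gives $c_*(A)\le(M+1)R/\ln2$.
\end{proof}

\begin{lemma}\label{L.3.3}
There is a compactly supported $T_0$ that is not quenched by $Au$ for any $A$.
\end{lemma}

\begin{proof}
Fix $b\in(\theta_0,1)$ and choose $\delta\in(0,1)$ so small that $f\ge\delta$ on $[b(1-\delta),b]$. Take $R$ and $z$ from Lemma \ref{L.3.1} and let $\Phi=b(1-z)$. On $D_p$ we have $\Phi\in[b(1-\delta),b]$ and $L_A\Phi=-bqz\ge-\delta$. On the rest of $D_R$ we have $L_A\Phi=0$. So $L_A\Phi+f(\Phi)\ge0$ in $D_R$, and $\Phi=0$ on $\partial D_R$. If $T_0=\chi_{D_R}$, comparison yields $T(t,\cdot)\ge\Phi\ge b(1-\delta)$ on $D_p$ for all $t$.
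\end{proof}

\section{Proof of Theorem \ref{T.1.1}: Part II}\label{S4}

In the next three lemmas we assume that \eqref{1.2} is not solvable. To prove speed-up, we show that time averages of fronts with bounded speeds would converge to a first integral violating \eqref{2.1}. Identities like \eqref{4.1} below, and the resulting bound on the transition time, are used in \cite[Lemma 4.1]{Z07} and \cite[Theorem 3.1]{Z11}. Lemma \ref{L.2.1} replaces the geometric and probabilistic arguments that follow them there.

\begin{lemma}\label{L.4.1}
We have $\lim_{A\to\infty}c_*(A)=\infty$.
\end{lemma}

\begin{proof}
Suppose that $c_*(A_n)\le c_0$ for some $A_n\to\infty$. For $A=A_n$, let $T$ be the front from (F1) and let $c=c_*(A)$, so that $T(t,x+pe_1)=T(t-p/c,x)$. With $g(s)=(1-s)f(s)$, define
\[
E(t)=\int_Q\big(|\nabla T|^2+g(T)\big)\,dx,\qquad
J(t)=\int_\T\big[(1-T)T_{x_1}\big](t,0,x_2)\,dx_2 .
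\]
Multiply the equation by $1-T$ and integrate over $Q$. Since $u_1=0$ on $\partial Q$, we get
\[
\frac d{dt}\int_Q\Big(T-\frac{T^2}2\Big)\,dx=E(t)+J(t-p/c)-J(t).
\]
As $t\to\pm\infty$, the front tends locally uniformly to $1$ and $0$, respectively, so $J(t)\to0$ by interior parabolic estimates. Integration in $t$ therefore yields
\begin{equation}\label{4.1}
\int_\R E(t)\,dt=\frac p2 .
\end{equation}

Let $\bar T(t)$ be the mean of $T(t,\cdot)$ over $Q$, a non-decreasing function with limits $0$ and $1$. Fix $\theta_0<a<b<1$. Since $g$ is Lipschitz, the Poincar\'e inequality on $Q$ gives
\[
p\,g(\bar T(t))\le\int_Qg(T)\,dx+C\|\nabla T\|_{L^2(Q)}\le E(t)+C\sqrt{E(t)},
\]
with $C$ depending only on $f$ and $p$. So $E(t)$ is bounded below by a positive constant, independent of $n$, whenever $\bar T(t)\in[a,b]$. After a time shift, \eqref{4.1} thus gives $t_1>0$, independent of $n$, such that
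\begin{equation}\label{4.2}
\bar T(t)\le a\quad\text{for }t\le0,\qquad\bar T(t)\ge b\quad\text{for }t\ge t_1 .
\end{equation}

Now let $S_n(x)=\int_0^1T(t,x)\,dt\in[0,1]$. Then $|L_{A_n}S_n|\le1+\max f$ by the equation. Each time lies in at most $1+c/p$ of the intervals $[0,1]-kp/c$ with $k\in\Z$, so \eqref{4.1} gives
\[
\|\nabla S_n\|_2^2\le\sum_{k\in\Z}\int_0^1E(t-kp/c)\,dt\le\frac{p+c_0}2 .
\]
By Lemma \ref{L.2.2}, a subsequence of $S_n$ converges weakly in $H^1_{\rm loc}(D)$ to a first integral $S$ with $\nabla S\in L^2(D)$.

The mean of $S_n$ over $Q+kpe_1$ is $\int_0^1\bar T(t-kp/c)\,dt$. By \eqref{4.2}, it is at most $a$ when $kp\ge c_0$ and at least $b$ when $kp\le-c_0t_1$. The same is then true of $S$. But $S-m\in L^2(D)$ for some constant $m$ by Lemma \ref{L.2.1}(ii), so these means tend to $m$ as $k\to\pm\infty$. Hence $b\le m\le a$, a contradiction.
\end{proof}

We turn to quenching. The resolvent bound \eqref{4.3} below is in the spirit of the large drift limit of Dirichlet eigenvalues in \cite{BHN}. The point is that, thanks to \eqref{2.1}, its constant does not depend on the length of the domain.

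\begin{lemma}\label{L.4.2}
If $f$ is an ignition reaction with $M\le1$, then $u$ is quenching for $f$.
\end{lemma}

\begin{proof}
Given a compactly supported $T_0$, choose $R$ and $\phi_0\ge T_0$ as in Lemma \ref{L.2.4}, and let $\phi$ solve \eqref{2.4}. Then $T\le e^t\phi$ by comparison. Let $\Omega=D_{NR}$, where $N\in\N$ will be chosen depending only on $R$ and $\theta_0$. For $h\in L^2(\Omega)$, let $G_Ah\in H^1_0(\Omega)$ solve $-L_AG_Ah=h$. We claim that
\begin{equation}\label{4.3}
\|G_A\|_{L^2(\Omega)\to L^2(\Omega)}\le\tfrac18\qquad\text{for all large }A .
\end{equation}
Otherwise there are $A_n\to\infty$ and $v_n=G_{A_n}h_n$ with $\|h_n\|_2\le1$ and $\|v_n\|_2\ge\frac18$. Testing the equation with $v_n$ gives $\|\nabla v_n\|_2^2\le\|v_n\|_2$. So $v_n$ is bounded in $H^1_0(\Omega)$, and a subsequence converges to some $v$, weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. Extended by zero, $v$ is a first integral by Lemma \ref{L.2.2}. Lemma \ref{L.2.1}(ii) now gives $\pi^2\|v\|_2^2\le\|\nabla v\|_2^2\le\|v\|_2$. This is incompatible with $\|v\|_2\ge\frac18>\pi^{-2}$, and \eqref{4.3} follows.

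For $A$ as in \eqref{4.3}, let $\Theta=\sum_{k\ge0}(4G_A)^k1$. Since $G_A$ preserves positivity, we have
\[
\Theta\ge1,\qquad-L_A\Theta=4\Theta,\qquad\|\Theta\|_2\le2\sqrt{2NR},
\]
and $\Theta\in C^2(\overline\Omega)$ by elliptic regularity applied to $\Theta-1=4G_A\Theta$. Thus $N^{-1}+e^{-4t}\Theta$ solves the linear equation in $\Omega$. Lemma \ref{L.2.4} and comparison in $\Omega$ yield
\[
\phi(t,\cdot)\le N^{-1}+e^{-4t}\Theta\chi_\Omega\qquad\text{on }D .
\]
Evolving both sides for one more unit of time and using Lemma \ref{L.2.3}, we get
\[
\|\phi(t+1,\cdot)\|_\infty\le N^{-1}+3C_0e^{-4t}\sqrt{NR}.
\]
At the time $\tau=1+\frac12\ln N$, this gives
\[
\|T(\tau,\cdot)\|_\infty\le e\big(N^{-1/2}+3C_0\sqrt R\,N^{-1}\big)\le\theta_0 ,
\]
provided $N$ was chosen large enough. For $t\ge\tau$ we then have $T\le\theta_0$, so $T$ solves the linear equation. As $T(\tau,\cdot)\le e^\tau\phi(\tau,\cdot)\in L^2(D)$, Lemma \ref{L.2.3} shows that $\|T(t,\cdot)\|_\infty\to0$.
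\end{proof}

Finally, a strong enough reaction survives inside one cell of periodicity (cf.\ \cite[Theorem 8.2]{ZMix}). As in \cite[Section 2]{FKR}, we find a subsolution that is constant on streamlines.

\begin{lemma}\label{L.4.3}
For all large $\lambda$, the flow $u$ is not quenching for $\lambda f$.
\end{lemma}

\begin{proof}
We have $u\not\equiv0$, since otherwise $\psi=0$ would solve \eqref{1.2}. As $\nabla\cdot u=0$ and $u_1=0$ on $\partial Q$, we can write $u=\nabla^\perp H$, where $H\in C^2(\overline Q)$ is non-constant but is constant on each of the two circles forming $\partial Q$. By Sard's theorem \cite{Sard}, which holds for $C^2$ functions of two variables, the critical values of $H$ form a compact null set. So the range of $H$ contains a non-degenerate closed interval that avoids the critical values and $H(\partial Q)$. After an affine change of $H$, which preserves $u\cdot\nabla H=0$, this interval is $[-1,1]$. On the open set $\Omega=\{x\in Q:|H(x)|<1\}$ we then have $|\Delta H|\le K|\nabla H|^2$ for some $K>0$, and $|H|=1$ on $\partial\Omega$.

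Fix $\theta_0<a<b<1$. The function
\[
s\mapsto b\,\frac{e^{-K|s|}-e^{-K}}{1-e^{-K}}
\]
takes values in $[a,b]$ near $s=0$. Smooth out its corner there, keeping these values in $[a,b]$. The result is $g\in C^2([-1,1])$ with $0\le g\le b$, $g(\pm1)=0$, $g(0)\ge a$, and $g''=K|g'|$ wherever $g<a$. For $\Phi=g(H)$ on $\Omega$, the function
\[
L_A\Phi=g''(H)|\nabla H|^2+g'(H)\Delta H
\]
is bounded, independent of $A$, and non-negative where $\Phi<a$. Since $\min_{[a,b]}f>0$, we get $L_A\Phi+\lambda f(\Phi)\ge0$ in $\Omega$ for all large $\lambda$ and every $A$. Also $\Phi=0$ on $\partial\Omega$. So the solution with reaction $\lambda f$ and datum $T_0=\chi_Q$ stays above $\Phi$ in $\Omega$, and its supremum is at least $a$ at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}]
The claims about $c_*(A)$ are Lemmas \ref{L.3.2} and \ref{L.4.1}. For the others, note that passing from $T(t,x)$ to $T(l^2t,lx)$ turns the problem with flow $Au^{(l)}$ and reaction $f$ into the one with flow $lAu$ and reaction $l^2f$. Hence $u^{(l)}$ is quenching for $f$ exactly when $u$ is quenching for $l^2f$.

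If \eqref{1.2} is solvable, Lemma \ref{L.3.3} applied to $l^2f$ shows that this never happens. If it is not solvable and $f$ is an ignition reaction, let $I$ be the set of $l>0$ for which $u$ is quenching for $l^2f$. By comparison, $l\in I$ implies $(0,l]\subseteq I$. Lemma \ref{L.4.2} gives $M^{-1/2}\in I$, and Lemma \ref{L.4.3} shows that $I$ is bounded. So $l_0=\sup I$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} H.~Berestycki and F.~Hamel, \emph{Front propagation in periodic excitable media}, Comm. Pure Appl. Math. \textbf{55} (2002), 949--1032.

\bibitem{BHN} H.~Berestycki, F.~Hamel, and N.~Nadirashvili, \emph{Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena}, Comm. Math. Phys. \textbf{253} (2005), 451--480.

\bibitem{FKR} A.~Fannjiang, A.~Kiselev, and L.~Ryzhik, \emph{Quenching of reaction by cellular flows}, Geom. Funct. Anal. \textbf{16} (2006), 40--69.

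\bibitem{KR} A.~Kiselev and L.~Ryzhik, \emph{Enhancement of the traveling front speeds in reaction-diffusion equations with advection}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 309--358.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{NR} A.~Novikov and L.~Ryzhik, \emph{Boundary layers and KPP fronts in a cellular flow}, Arch. Ration. Mech. Anal. \textbf{184} (2007), 23--48.

\bibitem{RZ} L.~Ryzhik and A.~Zlato\v s, \emph{KPP pulsating front speed-up by flows}, Commun. Math. Sci. \textbf{5} (2007), 575--593.

\bibitem{Sard} A.~Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem{Sch} M.~E.~Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. \textbf{88} (1985), 209--222.

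\bibitem{Wei} H.~F.~Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. \textbf{45} (2002), 511--548.

\bibitem{Xin} J.~Xin, \emph{Existence and nonexistence of traveling waves and reaction-diffusion front propagation in periodic media}, J. Stat. Phys. \textbf{73} (1993), 893--926.

\bibitem{Z07} A.~Zlato\v s, \emph{Pulsating front speed-up and quenching of reaction by fast advection}, Nonlinearity \textbf{20} (2007), 2907--2921; arXiv:0704.1164.

\bibitem{ZMix} A.~Zlato\v s, \emph{Diffusion in fluid flow: dissipation enhancement by flows in 2D}, Comm. Partial Differential Equations \textbf{35} (2010), 496--534.

\bibitem{Z11} A.~Zlato\v s, \emph{Reaction-diffusion front speed enhancement by flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 711--726.

\end{thebibliography}

\end{document}
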